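\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Global anticipation of chaotic maps and its loss at critical damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bernoulli map of slope $a$ can be anticipated by $M$ steps by a replica with delayed self-feedback. The known conditions for this are linear, and ignore the discontinuity of the map. We prove that for overdamped coupling the slave anticipates almost every master orbit from every initial condition. Hence $M<1/(a-1)$ is the exact condition for global anticipation to be possible (for one of the two usual forms of the slave we assume $M\ge4$). The same holds for Baker maps. For Bernoulli maps and long anticipation times, critical damping is a sharp threshold. Beyond it, all but an exponentially small fraction of the initial conditions never synchronize, even where the synchronized solution is linearly stable.
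\end{abstract}

\begin{keyword}
Chaos synchronization \sep Anticipated synchronization \sep Global stability

\PACS 05.45.Xt \sep 05.45.Gg
\end{keyword}

\end{frontmatter}

Coupling can force two chaotic systems onto the same orbit \cite{PC}. Voss found that, with a suitably placed delay, the driven system can even follow the future of its driver \cite{V1,V2}. In one of his schemes the master has a delay of its own, and the corresponding maps were analyzed by Masoller and Zanette \cite{MZ}. In the other, the delay appears only in a feedback loop of the slave. This second scheme leaves the master untouched, but it works only in a limited range of parameters.

For maps, that range was studied by Hern\'andez-Garc\'{\i}a, Masoller and Mirasso \cite{HMM}. They considered
\begin{equation}
x_{n+1}=f(x_n), \label{master}
\end{equation}
\begin{equation}
y_{n+1}=f(y_n)+\gamma(x_n-y_{n-M}), \label{slave}
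\end{equation}
with the Bernoulli map $f(x)=ax \bmod 1$, and a similar system of Baker maps. Infinitesimal deviations from $y_n=x_{n+M}$ decay if all roots of
\begin{equation}
z^{M+1}-az^M+\gamma=0 \label{char}
\end{equation}
lie inside the unit circle, and this led them to the bound $M<1/(a-1)$. Calvo et al.\ \cite{Calvo} obtained the same equation for a slave in which the whole right-hand side is reduced,
\begin{equation}
y_{n+1}=[ay_n+\gamma(x_n-y_{n-M})] \bmod 1 . \label{slave2}
\end{equation}
The linear problem is completely solved by a theorem of Kuruklis \cite{Kur}. For $a>1$, the roots lie inside the circle exactly when $M(a-1)<1$ and $a-1<\gamma<\gamma_c$. Here $\gamma_c=\sin\phi/\sin M\phi$, and $\phi\in(0,\pi/(M+1))$ solves $a\sin M\phi=\sin(M+1)\phi$.

Later work has given couplings with longer horizons \cite{PP}, sufficient conditions for Lur'e systems \cite{HNO}, and an extension to distributed delays \cite{OGT}. We know of no result that says whether the slaves (\ref{slave}) and (\ref{slave2}) actually reach the anticipated solution. Equation (\ref{char}) cannot decide this, because the discontinuity can turn an arbitrarily small error into one of order unity. For two Bernoulli maps without delay, Cencini and Torcini \cite{CT} observed that such jumps alter the transient but not the threshold, whereas in large lattices they also shift the threshold.

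In this letter we treat the nonlinear problem. Let $1<a<2$, $M\ge1$, $x_0\in[0,1)$ and $\delta_n=y_n-x_{n+M}$. We call $(y_{-M},\dots,y_0)$ the history of the slave. Anticipation is \emph{global} if, for Lebesgue almost every $x_0$, $\delta_n$ tends to zero exponentially for every history in $\mathbb R^{M+1}$. The relevant coupling turns out to be
\begin{equation}
\gamma_*=\max_{r>0}\,(a-r)r^M=\frac1M\left(\frac{aM}{M+1}\right)^{M+1}.
\end{equation}
This is the point of critical damping, above which Eq.~(\ref{char}) has no positive root. Our results for Bernoulli maps are the following.

\medskip\noindent
(A) \emph{Let $M(a-1)<1$ and $a-1<\gamma\le\gamma_*$. Then anticipation is global for the slave (\ref{slave2}). It is also global for the slave (\ref{slave}) if $\gamma\le1/4$, which is automatic for $M\ge4$. If $M(a-1)\ge1$, then for every $\gamma$ and $x_0$ the histories that synchronize form a null set.}

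\medskip\noindent
(B) \emph{Fix $0<\alpha<1$ and $\kappa>e^{\alpha-1}$, and let $a=1+\alpha/M$, $\gamma=\kappa/M$. There is an $\epsilon>0$ such that, for all large $M$, there is a set of histories $U_M\subset[0,1]^{M+1}$ of volume at least $1-2Me^{-2\epsilon^2M}$ with the following property. For both slaves, every history in $U_M$ and every $x_0$,}
\begin{equation}
\limsup_{n\to\infty}\delta_n\ge\frac1{32\kappa}. \label{fail}
\end{equation}

In the scaling of (B) one has $M\gamma_*\to e^{\alpha-1}$. Thus for $\alpha<\kappa<e^{\alpha-1}$ and large $M$ every history synchronizes, while for $\kappa>e^{\alpha-1}$ the fraction that does so tends to zero. Nothing happens to linear stability at this point. It persists up to $\kappa=\omega/\sin\omega>1$, where $\omega\in(0,\pi/2)$ solves $\omega\cot\omega=\alpha$. For small $\alpha$ the global window is only a fraction $2/(\pi e)\approx0.23$ of the linear one.

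We begin with the exact equation for the error. Both slaves have the form
\begin{equation}
y_{n+1}=ay_n+\gamma(x_n-y_{n-M})-l_n , \label{lift}
\end{equation}
with $l_n=\lfloor ay_n\rfloor$ for (\ref{slave}) and $l_n=\lfloor ay_n+\gamma(x_n-y_{n-M})\rfloor$ for (\ref{slave2}). With $k_n=\lfloor ax_{n+M}\rfloor$,
\begin{equation}
\delta_{n+1}=a\delta_n-\gamma\delta_{n-M}-(l_n-k_n). \label{err}
\end{equation}
We call $n$ a \emph{miss} if $l_n\ne k_n$. Let $\|\delta\|_n=\max_{0\le j\le M}|\delta_{n-j}|$, and let $d(x)$ be the distance from $x$ to $\{0,1/a,1\}$. For $0<\gamma\le1$, the definitions of $l_n$ show that a miss at time $n$ requires
\begin{equation}
d(x_{n+M})\le2\|\delta\|_n . \label{miss}
\end{equation}

The last assertion of (A) follows at once. The derivative of the polynomial in (\ref{char}) vanishes at $aM/(M+1)$. If $M(a-1)\ge1$, the Gauss--Lucas theorem gives a root with $|z|\ge1$, so the stable subspace $E$ of the linear recursion is proper. If $\delta_n\to0$, the integers $l_n-k_n$ eventually vanish, and the vector $(\delta_{n-M},\dots,\delta_n)$ then lies in $E$. The misses shift this vector by a member of a countable set, and the linear recursion is invertible on $\mathbb R^{M+1}/E$. The initial error therefore lies in a countable union of translates of $E$, which is a null set.

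For the rest we need only an elementary part of the linear theory. If $0<\gamma<1/M$ and $0\le\beta<1+\gamma$, all roots of
\begin{equation}
z^{M+1}-\beta z^M+\gamma=0 \label{char2}
\end{equation}
lie inside the unit circle. This is clear for $\beta=0$. A root $e^{i\theta}$ would satisfy $\sin\theta=\gamma\sin M\theta$, which forces $\sin\theta=0$ because $|\sin M\theta|\le M|\sin\theta|$. Neither $1$ nor $-1$ is a root, so no root crosses the circle as $\beta$ grows. Under the hypotheses of (A) we have $\gamma\le\gamma_*<1/M$, and we may take $\beta=a$. Hence there are $C\ge1$ and $0<\rho<1$ such that, if no miss occurs for $n_1\le n<n_2$,
\begin{equation}
\|\delta\|_{n_2}\le C\rho^{\,n_2-n_1}\|\delta\|_{n_1} . \label{decay}
\end{equation}

Now define
\begin{equation}
S_\varepsilon=\{x\in[0,1):\ d(f^j(x))>2C\varepsilon\rho^j\ \mbox{ for all } j\ge0\}.
\end{equation}
If $x_{N+M}\in S_\varepsilon$ and $\|\delta\|_N\le\varepsilon$, then induction on (\ref{miss}) and (\ref{decay}) shows that no miss occurs from time $N$ on. The error then decays exponentially. By R\'enyi's theorem \cite{Ren}, $f$ preserves an ergodic probability measure whose density lies between $1-1/a$ and $(1-1/a)^{-1}$. Summing over $j$, we see that the complement of $S_\varepsilon$ has Lebesgue measure $O(\varepsilon)$. In particular, linear stability implies that sufficiently small errors die out for almost every $x_0$.

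To prove (A) we must find a stretch of the master orbit that brings every slave close to it. Combining such a stretch with local stability is a familiar plan for random dynamical systems \cite{New}. We use a long passage near $x=0$. The difficulty is that this point lies on a discontinuity of the slave.

Every slave orbit eventually satisfies $|y_n|\le B$, with $B=2$. This is obvious for (\ref{slave2}). For (\ref{slave}) it follows from $|y_{n+1}|\le1+\gamma+\gamma|y_{n-M}|$ and $\gamma\le1/4$. Fix $0<\eta\le1/4$. After a shift of the time origin, we speak of a \emph{quiet run} of length $N$ if $|y_n|\le B$ for all $n\ge-M$ and
\begin{equation}
x_n=a^nx_0\quad(0\le n\le N+M),\qquad \eta/a<x_{N+M}\le\eta .
\end{equation}
In such a run $k_n=0$. The key fact is that \emph{the number of misses with $0\le n<N$ is at most a constant $K$, independent of $N$ and of the history.}

To show this, choose $0<r<1$ with $(a-r)r^M=\gamma$. This is possible because the left-hand side equals $\gamma_*$ at $r=aM/(M+1)<1$ and equals $a-1$ at $r=1$. As is usual in oscillation theory \cite{GL}, we factor out this positive root by writing
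\begin{equation}
y_n=w_n+\sigma_n,\qquad \sigma_n=(a-r)\sum_{j=1}^M r^{j-1}y_{n-j}. \label{split}
\end{equation}
Since $\sigma_{n+1}=r\sigma_n+(a-r)y_n-\gamma y_{n-M}$, Eq.~(\ref{lift}) becomes
\begin{equation}
w_{n+1}=rw_n+\gamma x_n-l_n . \label{w}
\end{equation}
Let $n_0=3M+3$; we may assume $N>n_0$. Put $W_n=\sum_{n_0\le j<n}l_j$, which counts the net turns of the slave around the unit interval, and $Q_n=w_n+W_n$. Then
\begin{equation}
Q_{n+1}=rQ_n+(1-r)W_n+\gamma x_n . \label{Q}
\end{equation}
Since $|y_n|\le B$, there is an integer $m\le0$, depending only on the parameters, with $w_{n_0}\ge m$. We claim that
\begin{equation}
Q_n\ge m,\qquad W_n\ge m\qquad(n_0\le n\le N). \label{barrier}
\end{equation}
This holds at $n_0$. If it holds at $n<N$, Eq.~(\ref{Q}) gives $Q_{n+1}\ge m$, so only $W_{n+1}$ needs attention.

For the slave (\ref{slave2}) we have $y_{n+1}<1$ and $\sigma_{n+1}\ge0$. Thus $W_{n+1}=Q_{n+1}-y_{n+1}+\sigma_{n+1}>m-1$, and this suffices because $W_{n+1}$ is an integer.

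The slave (\ref{slave}) can take negative values, and we must control them. We use $0\le f<1$, $\gamma\le1/4$ and $0\le x_n\le1/4$ three times in Eq.~(\ref{slave}). During the run this gives, successively, $y_n\ge-1/2$ for $n\ge1$, $y_n\le6/5$ for $n\ge M+2$, and $y_n\ge-3/10$ for $n\ge2M+3$. Also $a<1+\gamma\le5/4$. Hence, for $n\ge2M+3$, a negative $y_n$ has $l_n=-1$ and is followed by
\begin{equation}
y_{n+1}\ge1-\frac38-\frac3{10}=\frac{13}{40}\ge|y_n|+\frac1{40}. \label{pair}
\end{equation}
Suppose that $y_n<0$ with $n\ge n_0$. By (\ref{pair}), $y_{n-1}\ge0$. Every negative term $y_{n-j}$ in $\sigma_n$ is therefore outweighed by its successor, which also belongs to the sum and has a larger coefficient. So $\sigma_n\ge0$ and $w_n<0$. In other words, $l_n\ge-1$ always, and $l_n\ge0$ whenever $w_n\ge0$. If $W_n\ge m+1$, then $W_{n+1}\ge m$. If $W_n=m$, then $w_n=Q_n-m\ge0$, and again $W_{n+1}\ge m$. This proves (\ref{barrier}).

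Summing Eq.~(\ref{lift}) over $n_0\le n<N$, and using $W_N\ge m$, we obtain
\begin{equation}
(1+\gamma-a)\sum_{n=n_0}^{N-1}y_n\le-m+\frac{\gamma a}{a-1}+2B(1+\gamma M). \label{sum}
\end{equation}
The coefficient on the left is positive, and the right-hand side does not depend on $N$. For the slave (\ref{slave2}) all terms are nonnegative. A miss with $l_n\ge1$ has $y_n\ge3/8$, and one with $l_n<0$ has $y_{n+1}\ge1-\gamma$. So (\ref{sum}) bounds the number of misses. For the slave (\ref{slave}) we group each negative term with its successor. By (\ref{pair}) these pairs are disjoint, and each adds at least $1/40$ to the sum while containing at most two misses. Every remaining term, except possibly the last, is nonnegative, and is at least $1/a$ if it is a miss. The key fact follows in both cases.

Next we show that the misses cannot occur late in the run. Let them occur at the times $N-s_i$, with $1\le s_1<\dots<s_J$ and $J\le K$, and put $s_{J+1}=N+1$. In a quiet run $d(x_{n+M})=x_{n+M}>\eta a^{n-N-1}$ and $\|\delta\|_n\le B+1$. Equations (\ref{miss}) and (\ref{decay}) give, for $i\le J$,
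\begin{equation}
\eta a^{-s_i-1}\le2C(B+1)\rho^{\,s_{i+1}-s_i-1}.
\end{equation}
Hence $s_{i+1}\le Ds_i$ for a constant $D\ge1$, and $s_1\ge(N+1)D^{-K}$. It follows that
\begin{equation}
\|\delta\|_N\le C(B+1)\rho^{\,(N+1)D^{-K}-1}. \label{small}
\end{equation}
Choose $\varepsilon$ so that $S_\varepsilon\cap(\eta/a,\eta]$ has positive measure. Then choose $N$ so that the bound (\ref{small}) is less than $\varepsilon$. The set
\begin{equation}
G=a^{-N-M}\bigl(S_\varepsilon\cap(\eta/a,\eta]\bigr)
\end{equation}
has positive measure, so by ergodicity almost every master orbit visits it infinitely often. Whatever the history, a sufficiently late visit starts a quiet run. That run ends with $\|\delta\|_N\le\varepsilon$ and $x_{N+M}\in S_\varepsilon$, which completes the proof of (A).

We now turn to (B). When $M$ is large, the master spends many delay times near zero after each drop. An oscillating error then pushes the slave below zero, the map throws it to the other end of the interval, and the error builds up again. To make this precise we pass to continuous time. Note that $\kappa>e^{\alpha-1}>\alpha$. For a history in the unit cube and $\gamma\le1/2$, induction gives $-2\gamma\le y_n\le1+2\gamma$ for both slaves.

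Take any sequence of such solutions with $M\to\infty$, and any time origins $n_M\ge0$. For $t\ge-1$ define
\begin{equation}
v_M(t)=y_{n_M+\lfloor Mt\rfloor},\qquad X_M(t)=x_{n_M+M+\lfloor Mt\rfloor}.
\end{equation}
For $t\ge0$, let $u_M$ interpolate linearly the values $y_n+\sum_{n_M\le j<n}l_j$, placed at $t=(n-n_M)/M$. By (\ref{lift}),
\[
\dot u_M(t)=\alpha v_M(t)+\kappa[X_M(t-1)-v_M(t-1)],
\]
so the $u_M$ are uniformly Lipschitz. Along a subsequence, $u_M\to u$ locally uniformly and $v_M\to v$ in the weak-$*$ topology of $L^\infty$, with $0\le v\le1$.

We may also assume that $x_{n_M}$ converges. The master grows by the factor $a$ per step until it reaches $1/a$, and then drops below $\alpha/M$. Hence there is an $R\ge-1$ such that $X_M\to X$, locally uniformly away from $t=R$, where
\begin{equation}
X(t)=e^{\alpha(t-R)}\quad(t<R),\qquad X(t)=0\quad(t>R).
\end{equation}
If $x_{n_M}\to0$, then $X=0$ and we put $R=-1$. For almost every $t>0$ the limits satisfy
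\begin{equation}
\dot u(t)=\alpha v(t)+\kappa[X(t-1)-v(t-1)], \label{lim1}
\end{equation}
\begin{equation}
v(t)=u(t)\bmod1\qquad\mbox{if } u(t)\notin\mathbb Z . \label{lim2}
\end{equation}
Equation (\ref{lim2}) holds because $y_n$ differs from the corresponding value of $u_M$ by an integer, and lies within $2\gamma$ of $[0,1]$. Where $u$ is an integer, the slave may hop between the two ends of the interval, and $v$ is its local average. This is a sliding motion in the sense of Filippov \cite{Fil}. Identities involving $v$ are understood to hold almost everywhere.

Let $c=1/(16\kappa)<1/4$, and consider limits for which
\begin{equation}
I(t):=\int_{t-1}^t v(s)\,ds\le c\qquad\mbox{for all large } t. \label{calm}
\end{equation}
We shall see that there are very few of them.

First we show that (\ref{calm}) forces $v=0$ at large times. For large $t$, Eq.~(\ref{lim1}) shows that $u$ varies by at most $2\kappa c=1/8$ on $[t,t+1]$. If $u(t)$ were a half-integer, (\ref{lim2}) would give $I(t+1)\ge3/8>c$. After subtracting an integer from $u$, we therefore have $|u|<1/2$ at large times. Integration of (\ref{lim1}) gives, for large $t<t'$,
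\begin{equation}
(\kappa-\alpha)\int_t^{t'}v(s)\,ds=u(t)-u(t')+\kappa[I(t')-I(t)].
\end{equation}
Thus $F(t)=\int_t^\infty v(s)\,ds$ is finite. Then $\dot u$ is integrable and $u$ converges. Its limit must be zero, by (\ref{lim2}) and the integrability of $v$. Consequently
\begin{equation}
u(t)=\kappa F(t-1)-\alpha F(t)\ge0 .
\end{equation}
With $0\le u<1/2$, Eq.~(\ref{lim2}) implies $v\ge u$. So $H(t)=e^{-\alpha t}F(t)\ge0$ satisfies, at large times,
\begin{equation}
\dot H(t)\le-pH(t-1),\qquad p=\kappa e^{-\alpha}>1/e . \label{osc}
\end{equation}

It is classical that (\ref{osc}) has no positive solution \cite{GL}, and we recall the argument. Suppose $H>0$, and let $g(t)=H(t-1)/H(t)\ge1$. Integrating (\ref{osc}) over $[t,t+1/2]$ gives $H(t)\ge(p/2)H(t-1/2)$, so $g$ is bounded. Dividing (\ref{osc}) by $H$ and integrating gives $\ln g(t)\ge p\int_{t-1}^t g(s)\,ds$. Then $g_0=\liminf_{t\to\infty} g(t)$ obeys $\ln g_0\ge pg_0$, which is impossible for $p>1/e$. Hence $F$, and with it $v$, vanishes at large times.

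Next we go backwards in time. Suppose that $v(t)=Ae^{\alpha t}$, with $A\ge0$, on an open interval $T\subset(0,\infty)$. If $A=0$, Eq.~(\ref{lim2}) shows that $u$ is a constant integer on $T$. If $A>0$, then $0<Ae^{\alpha t}<1$ throughout $T$, because $v\le1$. On each component of $\{t\in T:u(t)\notin\mathbb Z\}$ we have $u\bmod1=Ae^{\alpha t}$, so by continuity no such component can end inside $T$. Thus either $u$ is a constant integer on all of $T$, or $\dot u=\alpha v$ on all of $T$. In every case (\ref{lim1}) gives
\begin{equation}
v(t-1)=X(t-1)+\vartheta\,\frac\alpha\kappa\,v(t)\qquad(t\in T), \label{back}
\end{equation}
with a constant $\vartheta\in\{0,1\}$.

We apply (\ref{back}) to the intervals $(R+i,R+i+1)\cap(0,\infty)$, with $i$ an integer, starting from large $i$ and descending. This shows that $v=0$ for $t>R$. It also shows that $v(t)=A_ie^{\alpha t}$ on each interval $(R+i,R+i+1)\cap(-1,\infty)$, with only finitely many possible functions $v$ for a given $R$. Finally, since $X(t+j)\le\min\{1,e^{\alpha j}X(t)\}$, iteration of (\ref{back}) gives
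\begin{equation}
v(t)\le\psi(X(t))\quad(t>-1),\qquad
\psi(s)=\sum_{j\ge0}\Bigl(\frac\alpha\kappa\Bigr)^j\min\{1,e^{\alpha j}s\}. \label{psi}
\end{equation}
The function $\psi$ is nondecreasing, and $\psi(s)\to0$ as $s\to0$.

We can now return to the maps. Fix $0<\eta'\le c/2$ with $\psi(\eta')<c$. Call a time $n\ge0$ \emph{bad} if
\begin{equation}
x_j\le\eta'\quad(n\le j<n+M),\qquad\frac1M\sum_{j=1}^My_{n-j}\ge c . \label{bad}
\end{equation}
Suppose that the solutions in our sequence have no bad time after $n_M$. For fixed $t>R+1$, the time $n_M+\lfloor Mt\rfloor$ meets the first condition in (\ref{bad}) when $M$ is large. It must then violate the second, so the limit satisfies (\ref{calm}). We use this observation twice.

First, for large $M$ no solution has a last bad time. Otherwise we could take a sequence of such solutions, with $n_M$ their last bad time. In the limit, (\ref{bad}) would give $I(0)\ge c$ and $X\le\eta'$ on $(-1,0)$. But (\ref{psi}) would give $I(0)\le\psi(\eta')<c$.

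Second, let $U_M$ be the set of histories in the unit cube with
\begin{equation}
\Bigl|\sum_{j=1}^k\bigl(y_{-j}-\tfrac12\bigr)\Bigr|\le\epsilon M\qquad(1\le k\le M).
\end{equation}
For some $\epsilon>0$ and all large $M$, every solution with history in $U_M$ has a bad time, whatever $x_0$ is. Otherwise there would be a sequence of counterexamples with $\epsilon\to0$ and $M\to\infty$. Taking $n_M=0$, we would obtain a limit that satisfies (\ref{calm}) and has $v=1/2$ on $(-1,0)$. This is not piecewise of the form $Ae^{\alpha t}$, a contradiction.

Histories in $U_M$ therefore produce infinitely many bad times. At each of them the mean of $\delta_{n-1},\dots,\delta_{n-M}$ is at least $c-\eta'\ge c/2$, which gives (\ref{fail}). By Hoeffding's inequality \cite{Hoe}, each of the $M$ conditions defining $U_M$ excludes a volume of at most $2e^{-2\epsilon^2M}$. This proves (B).

The failure is not caused by the roughness of a typical history. Suppose that the slave runs freely from $y_{-M}=\xi'$ until the coupling is switched on, and that $x_0=\xi$, with $\xi,\xi'\in(0,1)$ fixed. If there is no bad time for infinitely many $M$, the limit with $n_M=0$ satisfies (\ref{calm}), and $v(t)=\xi'e^{\alpha(t+1)}$ just after $t=-1$. Since $\xi$ determines $R$, this can happen for only finitely many $\xi'$. By dominated convergence, if $\xi$ and $\xi'$ are chosen uniformly and independently, the probability of ever synchronizing tends to zero as $M\to\infty$.

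The other system considered in \cite{HMM} is the Baker map
\begin{equation}
(x,x')\mapsto\bigl(ax-k,\ bx'+(1-b)k\bigr),\qquad0<b<1,
\end{equation}
where $k=1$ if $x\ge1/a$ and $k=0$ otherwise. Each coordinate of the slave $(y_n,y'_n)$ receives feedback as in Eq.~(\ref{slave}). Here no restriction on $M$ is needed.

\medskip\noindent
(C) \emph{For Baker maps with $M(a-1)<1$ and $a-1<\gamma\le\gamma_*$, anticipation is global in both coordinates. If $M(a-1)\ge1$, then for every $\gamma$ and every master orbit the histories that synchronize form a null set.}

\medskip
The first coordinate of the master obeys the Bernoulli map. That of the slave obeys Eq.~(\ref{lift}), with $l_n=1$ if $y_n\ge1/a$ and $l_n=0$ otherwise. Equations (\ref{err}) and (\ref{miss}) still hold, so the second assertion follows as before. For the first, we need only replace the bound $B$ and the count of misses.

Equation (\ref{lift}) is now a stable linear recursion with input $|\gamma x_n-l_n|\le1$. So eventually $|y_n|\le B$, with $B$ depending only on the parameters. In a quiet run, let $\tilde y_n$ solve (\ref{lift}) with the same history and with $l_n$ replaced by zero. Since $l_n\ge0$, Eq.~(\ref{w}) gives $w_n\le\tilde w_n$. The coefficients in (\ref{split}) are positive, so by induction
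\begin{equation}
y_n\le\tilde y_n\le CB\rho^n+\frac{C\eta}{1-\rho}.
\end{equation}
We take $\eta=(1-\rho)/(4C)$. After a bounded number of steps $y_n\le1/2<1/a$, and the run contains no further miss. The remainder of the proof of (A) applies unchanged, and shows that for almost every $x_0$ every slave has finitely many misses. After the last one, the error $\delta'_n=y'_n-x'_{n+M}$ obeys $\delta'_{n+1}=b\delta'_n-\gamma\delta'_{n-M}$. It decays exponentially, by (\ref{char2}) with $\beta=b$. This proves (C).

In summary, the bound $M<1/(a-1)$, known until now as a condition for linear stability, is also the exact condition for global anticipation to be attainable. The linear window of couplings does not carry over in the same way. For Bernoulli maps at long anticipation times, the basin of the anticipated solution is the whole space below critical damping, and has exponentially small volume in the unit cube above it. Three questions remain open. We have not treated the slave (\ref{slave}) with $M\le3$ and $\gamma>1/4$, nor Baker maps with $\gamma>\gamma_*$. Also, the proof of (B) does not say how large $M$ must be. In particular, it does not conflict with the synchronization observed in \cite{HMM} for $a=1.1$, $M=5$ and $\gamma=0.15$, where $\gamma_*\approx0.119$.

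\end{document}
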